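\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{Optimal Multistage Entanglement Swapping with Linear Optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how efficiently entanglement can be swapped over $N$ stages when every link carries one photon pair, with $d$ modes per photon. The stations may use linear optics, photon counting and arbitrary feed-forward, but no ancilla photons. The optimal product of success probability and concurrence is $2[(d-1)/(2d)]^{(N+1)/2}$ for all $N$ and $d$. For $N\neq2,4$ this is also the optimal probability of delivering a perfect Bell pair, and for $N=2,4$ we come within 6\% of it. In particular, two-stage swapping with three pairs can succeed with a probability approaching $2/3$, compared with $1/4$ for polarization qubits and $1/2$ for known high-dimensional measurements. The upper bound is proved by running an arbitrary protocol on fermions. We also construct a relay with fixed stations that beats the usual $2^{-N}$ decay by an exponential factor.
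\end{abstract}

\maketitle

A quantum repeater or relay cuts a long channel into short links and joins them by entanglement swapping \cite{Zukowski,Briegel}. With photons, each swap is a Bell-state measurement (BSM) built from beam splitters and detectors. On two qubits such a measurement succeeds at most half of the time \cite{CL,Calsamiglia}. The failures accumulate along the chain, so that $N$ stages deliver a Bell pair with probability $2^{-N}$ even when all components are perfect. The question is how much of this decay can be avoided without spending more photons.

Goebel \emph{et al.} demonstrated two-stage swapping with three polarization-entangled pairs \cite{Goebel}. Their measurements had a success probability of $1/64$, and they noted that $1/4$ is ideally possible. Alternating the measurement basis along such a chain was later shown to suppress multi-pair noise \cite{Chahine,Ghormish}. Higher success probabilities can be obtained with ancilla photons \cite{KLM,Grice,Ewert} or squeezing \cite{Laha}, and an ancilla-assisted swap with an ideal efficiency of $5/8$ has been realized \cite{Bayerbach}. Upper bounds have been studied for a single fixed analyzer \cite{CL,Calsamiglia,Olivo,Schmidt}.

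The closest work to ours is the pairwise fusion of Yamazaki and Azuma \cite{YA}. Write
\begin{equation*}
q=1-1/d,\qquad \kappa=\sqrt{q/2}.
\end{equation*}
Pairwise fusion turns two $d$-dimensional photon pairs into one two-qubit Bell pair with probability $q$, without ancillas. To retain this efficiency over many stages, Ref.~\cite{YA} uses three-photon sources. With pair sources one can apply pairwise fusion at every other station and standard BSMs at the rest. This gives $2\kappa^{N+1}$ for odd $N$ and $\kappa^N$ for even $N$, hence less than $1/2$ for two stages. It is the best performance we know of from existing passive, ancilla-free measurements.

In this letter we find the optimum over all adaptive linear-optical protocols with one pair per link. Suppose that a protocol heralds, with probability $p$, a two-qubit state of concurrence $C$ \cite{Wootters}. For pure sources with single-photon reduced states $\rho_j$ we prove
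\begin{equation}
pC\le 2\prod_{j=0}^{N}\kappa_j,\qquad
\kappa_j=\sqrt{\frac{1-\mathrm{Tr}\rho_j^2}{2}}\le\kappa .
\label{bound}
\end{equation}
A new swapping station approaches this bound, so that for all $N\ge1$ and $d\ge2$
\begin{equation}
\sup\, pC=2\kappa^{N+1}.
\label{yield}
\end{equation}
Let $P_N(d)$ be the supremum of $p$ when a perfect Bell pair is required. We show that
\begin{equation}
P_N(d)=2\kappa^{N+1},
\label{exact}
\end{equation}
except possibly for $N=2$, $d\ge3$ and for $N=4$, $d\ge21$. In those two cases we reach a fraction
\begin{equation}
c_*=\frac{4\kappa}{1+4\kappa^2}>\frac{2\sqrt2}{3}>0.94
\label{cstar}
\end{equation}
of the upper bound. Thus the simple combination described above is optimal for odd $N$, while for every even $N$ and $d\ge3$ it can be improved, by a factor of up to $\sqrt2$. Finally, we show that $2^{-N}$ can be beaten exponentially even if the stations never communicate.

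The principle of the chain is as follows. Alice is node $0$, the stations are nodes $1,\dots,N$, and Bob is node $N+1$. Source $j=0,\dots,N$ emits one pair in the state
\begin{equation}
|M_j\rangle=\sum_{x,y=1}^{d}(M_j)_{xy}\,|x\rangle|y\rangle ,
\label{source}
\end{equation}
where $|x\rangle$ is a photon in mode $x$. The first photon goes to node $j$ and the second to node $j+1$. A station may add vacuum modes, apply a passive interferometer, count the photons in some of its modes, and broadcast the result. The stations act in any order, for any finite number of rounds, and every choice may depend on all earlier results. When they have finished, Alice and Bob may apply arbitrary local operations with classical communication (LOCC). The suprema above run over all such protocols and all source states.

We first describe the optical setup of one station. It receives a photon in $m$ modes $a_i$ from the left and a photon in $n$ modes $b_k$ from the right, with $m,n\ge2$. Put $q_m=1-1/m$ and $q_n=1-1/n$. The station has parameters $\alpha,\beta>0$ with $\alpha+\beta=1$, and
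\begin{equation*}
0\le\mu\le\nu,\qquad \nu=\frac{\alpha}{n}+\frac{\beta}{m}=1-\alpha q_n-\beta q_m .
\end{equation*}
The two photons are detected one after the other. The first is removed by repeated weak tapping, a technique known as adaptive absorption or bleeding \cite{absorption,bleeding}.

In each round, beam splitters tap a fraction $R_a$ of every $a$ mode and a fraction $R_b$ of every $b$ mode, where $R_a/(1-R_a)=\epsilon\alpha$ and $R_b/(1-R_b)=\epsilon\beta$. The light tapped from $a_i$ is split into $n$ equal parts, and that from $b_k$ into $m$ equal parts. For each $(i,k)$, one part of each meets on a balanced beam splitter followed by two detectors, labeled $\tau_1=\pm1$. A single click applies an operator proportional to
\begin{equation}
O=\sqrt{\frac{\alpha}{2n}}\,a_i+\tau_1\sqrt{\frac{\beta}{2m}}\,b_k .
\label{first}
\end{equation}
On the input space $\sum O^\dagger O=\alpha+\beta=1$. Zero, one and two photons are detected with probabilities in the ratio $1:\epsilon:\epsilon^2\alpha\beta$, whatever the input. If none is detected, the state is unchanged and the round is repeated. For small $\epsilon$ and sufficiently many rounds, the process therefore ends with a single click with probability arbitrarily close to one. This factor does not affect the heralded states, and we omit it.

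After the click $(i,k,\tau_1)$ the tapping stops. Define the normalized mode
\begin{equation*}
e=\bigl(\tau_1\sqrt{\beta/m}\,a_i+\sqrt{\alpha/n}\,b_k\bigr)/\sqrt{\nu}.
\end{equation*}
The remaining photon is sent to detectors that apply
\begin{equation}
O'=\frac{\sqrt{m-1}\,a_{i'}+\tau_2\sqrt{n-1}\,b_{k'}+\tau_3\sqrt{\mu/\nu}\,e}
{2\sqrt{(m-1)(n-1)}},
\label{second}
\end{equation}
one for each $i'\ne i$, $k'\ne k$ and $\tau_2,\tau_3=\pm1$. The cross terms cancel in the sum over signs, leaving
\begin{equation*}
\sum O'^\dagger O'=\sum_{i'\ne i}a_{i'}^\dagger a_{i'}
+\sum_{k'\ne k}b_{k'}^\dagger b_{k'}+\frac{\mu}{\nu}\,e^\dagger e .
\end{equation*}
The modes on the right are orthogonal and $\mu\le\nu$. Hence Eq.~(\ref{second}) defines a contraction, which can be completed to an interferometer with vacuum inputs \cite{Reck}. A click in any additional output counts as failure.

Multiplying Eqs.~(\ref{first}) and (\ref{second}), we find that the two clicks act on the input photons as
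\begin{equation}
\frac{\tau_1\sqrt{\beta q_m}\,\langle i',k|+\tau_2\sqrt{\alpha q_n}\,\langle i,k'|
+\tau_3\sqrt{\mu}\,\langle i,k|}{\sqrt{8(m-1)(n-1)}} .
\label{bra}
\end{equation}
There are $8mn(m-1)(n-1)$ such outcomes. Let each input photon be maximally entangled with a distant partner. Every outcome then leaves the partners in a known two-qubit state, with the coefficients of Eq.~(\ref{bra}) divided by $\sqrt{mn}$. A normalized pure two-qubit state has concurrence equal to twice the modulus of its determinant. The total success probability $s$ and the concurrence $c$, which is the same for all outcomes, therefore obey
\begin{equation}
s=\alpha q_n+\beta q_m+\mu,\qquad sc=2\sqrt{\alpha\beta q_mq_n}.
\label{sc}
\end{equation}

We use two settings. The first is $\alpha=\beta=1/2$, for which
\begin{equation}
sc=\sqrt{q_mq_n},\qquad \tfrac12(q_m+q_n)\le s\le1 .
\label{settingI}
\end{equation}
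By varying $\mu$ we can thus choose the concurrence within a range while keeping $sc$ fixed. The second setting is $\mu=0$ and $\alpha=q_m/(q_m+q_n)$, for which
\begin{equation}
c=1,\qquad s=\frac{2q_mq_n}{q_m+q_n}.
\label{settingII}
\end{equation}
For $m=2$ and $n=d$ this extends a Bell pair by one link with probability $2q/(1+2q)=\kappa c_*$. The value is $4/7$ for $d=3$ and tends to $2/3$.

We now assemble the chain from maximally entangled sources. A \emph{block} consists of $L$ consecutive sources and the stations between them. With some probability $p$ it leaves its two outer photons in a known pure two-qubit state of fixed concurrence $c$. We call the block \emph{tight} if $pc=2\kappa^L$. Tight blocks are obtained in four ways.

(i) Equation~(\ref{settingI}) with $m=n=d$ gives a tight block of length two with any $c\in[q,1]$.

(ii) Take this block with $c=1$ and attach another source, using Eq.~(\ref{settingI}) with $m=2$, $n=d$. Now $sc=\kappa$ and $(1+4\kappa^2)/4\le s\le1$. This gives a tight block of length three with any $c\in[\kappa,c_*]$.

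(iii) Any tight block of concurrence $c$ can be lengthened by one source to a tight block of concurrence $cc_*$. The next station rotates its qubit so that the block state reads $|\chi_1\rangle|1\rangle+|\chi_2\rangle|2\rangle$ with $\langle\chi_i|\chi_i\rangle=1/2$. It then measures with $m=2$, $n=d$, $\alpha=1/2$ and $\mu=0$. The two terms of Eq.~(\ref{bra}) leave the new outer photon in the orthogonal modes $k$ and $k'$. The outcome probabilities are therefore the same as for a Bell-pair input, while the modulus of the determinant is multiplied by $c$. So $p$ is multiplied by $\kappa/c_*$ and the concurrence by $c_*$.

(iv) Two adjacent tight blocks of equal concurrence $c$ can be joined into a tight block of concurrence one. Both have Schmidt weights $\lambda$ and $1-\lambda$, with $c^2=4\lambda(1-\lambda)$. The station between them performs a standard BSM onto $(|1,2\rangle\pm|2,1\rangle)/\sqrt2$ in the Schmidt bases. This heralds a perfect Bell pair with probability $2\lambda(1-\lambda)=c^2/2$. The overall probability is $p_1p_2c^2/2=2\kappa^{L_1+L_2}$.

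By (i) and (iii) there are tight blocks of every length $L=N+1$, which gives the lower bound in Eq.~(\ref{yield}). For Eq.~(\ref{exact}) we also need $c=1$. By (i) and (iv) this is possible for $L=2$, and if it is possible for $L$ it is possible for $L+2$. That covers all even $L$. Next, (ii) and (iii) give a tight block of length four with $c=c_*^2$. Since $\kappa<8/9<c_*^2\le c_*$, a block of length three can be tuned to the same concurrence. Joining the two covers $L=7$, and hence all odd $L\ge7$. For $L=5$ we join blocks of lengths two and three at $c=c_*$. This requires $q\le c_*$, that is $q(1+2q)^2\le8$, which holds for $d\le20$. For $L=3$ and $d=2$ we have $c_*=1$ already.

In the remaining cases we create a Bell pair over the first $N$ sources and attach the last one with Eq.~(\ref{settingII}). The probability is $2\kappa^{N+1}c_*$, as claimed. For the six-photon arrangement of Ref.~\cite{Goebel} this construction and Eq.~(\ref{bound}) give
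\begin{equation}
\frac{2(d-1)^2}{d(3d-2)}\le P_2(d)\le\frac{1}{\sqrt2}\Bigl(1-\frac1d\Bigr)^{3/2}.
\label{two}
\end{equation}
Some values are listed in Table~\ref{values}.

\begin{table}[b]
\caption{Probability of a perfect Bell pair after two stages with three photon pairs. The first row is $q/2$, obtained from pairwise fusion \cite{YA} followed by a standard BSM. The other rows are the two sides of Eq.~(\ref{two}).}
\label{values}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$d$ & 2 & 3 & 4 & 8 & $\infty$\\
\hline
Known measurements & 0.250 & 0.333 & 0.375 & 0.438 & 0.500\\
Present protocol & 0.250 & 0.381 & 0.450 & 0.557 & 0.667\\
Upper bound & 0.250 & 0.385 & 0.459 & 0.579 & 0.707
\end{tabular}
\end{ruledtabular}
\end{table}

To verify that no protocol can do better, we now prove Eq.~(\ref{bound}). A randomized protocol is a mixture of deterministic ones, and the concurrence is convex, so we consider a deterministic protocol. We may assume that every station finally counts all its remaining modes, since the extra information can be ignored. A \emph{record} $h$ is the complete list of counts at all stations.

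Once $h$ is fixed, all adaptive choices are fixed. Detected modes are not used again, so the successive interferometers of station $\ell$ combine into a single one, which depends on $h$. Let $u_\ell$ and $u'_\ell$ be the vectors of amplitudes from its $a$ modes to the two detectors that fired, and let $v_\ell$ and $v'_\ell$ be those from its $b$ modes. The amplitude of this event for the input $|x,y\rangle$ is the $(x,y)$ entry of \cite{Calsamiglia}
\begin{equation}
K_\ell=u_\ell\,v_\ell'^{\,T}+u'_\ell\,v_\ell^T .
\label{K}
\end{equation}
If both photons hit the same detector, the matrix has rank at most one and the output is a product state, so we disregard such records. Alice and Bob are left with the unnormalized state whose coefficient matrix is
\begin{equation}
T_h=M_0K_1M_1K_2\cdots K_NM_N .
\label{T}
\end{equation}
It has rank at most two. If $\sigma_1\ge\sigma_2$ are its singular values, the probability of the record times the concurrence of this state is $2\sigma_1\sigma_2$. The concurrence is convex and does not increase on average under LOCC \cite{Wootters,Vidal}. Therefore
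\begin{equation}
pC\le2\sum_h\sigma_1(T_h)\sigma_2(T_h).
\label{monotone}
\end{equation}

Let $\wedge^2M$ denote the matrix of $2\times2$ minors of $M$, and let $u\wedge u'$ be the vector with entries $u_xu'_y-u_yu'_x$, $x<y$. In the Frobenius norm, $\|{\wedge^2}M\|^2=\sum_{x<y}\sigma_x^2\sigma_y^2$. Thus $\|{\wedge^2}T_h\|=\sigma_1\sigma_2$ and $\|{\wedge^2}M_j\|=\kappa_j$. By the Cauchy--Binet formula $\wedge^2$ is multiplicative, and
\begin{equation*}
\wedge^2K_\ell=-(u_\ell\wedge u'_\ell)(v_\ell\wedge v'_\ell)^T .
\end{equation*}
Consequently $\sigma_1\sigma_2=\prod_{j=0}^ND_j(h)$, with one factor per source:
\begin{align}
D_0&=\|({\wedge^2}M_0)(u_1\wedge u'_1)\|,\nonumber\\
D_j&=|(v_j\wedge v'_j)^T({\wedge^2}M_j)(u_{j+1}\wedge u'_{j+1})|,\nonumber\\
D_N&=\|(v_N\wedge v'_N)^T({\wedge^2}M_N)\|,
\label{D}
\end{align}
where $0<j<N$. Multiplicativity of determinants was used by Gour and Sanders to bound swapping with unrestricted measurements \cite{Gour}. The limitation specific to linear optics comes from the following observation.

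The factors $D_j$ are amplitudes in a fictitious experiment with fermions. Assume all $\kappa_j>0$, since otherwise every term of Eq.~(\ref{monotone}) vanishes. Switch off the odd sources. Let each even source send two fermions to each of its two nodes, in the normalized state with coefficient matrix $\wedge^2M_j/\kappa_j$. Every station is adjacent to exactly one even source, so it again receives two particles. Now run the same protocol, with the same single-particle unitaries and the same rules for feed-forward. For results that cannot occur with photons, complete the rules arbitrarily.

Along a record $h$, each station applies the same combined interferometer as before. Two fermions entering in modes $a_x$ and $a_y$ reach the two detectors of that record with amplitude $(u_\ell\wedge u'_\ell)_{xy}$, and likewise for the $b$ modes. Summing over the modes of any fermions held by Alice or Bob, we see that $h$ has probability $\prod_{j\ \mathrm{even}}D_j(h)^2/\kappa_j^2$. Distinct records are mutually exclusive events, so
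\begin{equation}
\sum_h\prod_{j\ \mathrm{even}}D_j(h)^2\le\prod_{j\ \mathrm{even}}\kappa_j^2 .
\label{even}
\end{equation}
Switching off the even sources instead gives the same inequality for odd $j$. The Cauchy--Schwarz inequality now yields
\begin{equation*}
\sum_h\Bigl(\prod_{j\ \mathrm{even}}D_j\Bigr)\Bigl(\prod_{j\ \mathrm{odd}}D_j\Bigr)
\le\prod_{j=0}^N\kappa_j .
\end{equation*}
Together with Eq.~(\ref{monotone}) and $\mathrm{Tr}\rho_j^2\ge1/d$, this proves Eq.~(\ref{bound}). It also completes the proofs of Eqs.~(\ref{yield}), (\ref{exact}) and (\ref{two}).

The result can be expressed through the witness measured in Ref.~\cite{Goebel}, which equals $W=\frac12-|\Psi^-\rangle\langle\Psi^-|$, with $|\Psi^-\rangle$ the singlet. Every two-qubit state obeys $-2\langle W\rangle\le C$ \cite{VV}, and a pure state gives equality after local rotations. Hence the optimal value of $-p\langle W\rangle$ is exactly $\kappa^{N+1}$. For two stages and large $d$, construction (ii) ranges from $p\to3/4$ with $\langle W\rangle\to-\sqrt2/3$ to $p\to1$ with $\langle W\rangle\to-1/\sqrt8$. These correspond to singlet fidelities of $0.97$ and $0.85$.

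Some imperfections are easily included. By convexity, $pC\le2\kappa^{N+1}$ holds for mixed sources as well. For odd $N$ and identical pure sources, Eq.~(\ref{bound}) is attained whatever the Schmidt weights $\lambda_x$. Indeed, pairwise fusion in the Schmidt bases gives a Bell pair with probability $2\sum_{x<y}\lambda_x\lambda_y=2\kappa_j^2$, and standard BSMs do the rest. Suppose next that each photon sent to a station arrives independently with probability $\eta$, whatever its mode. A loss leaves its link, and hence the output, separable, so the upper bound is multiplied by $\eta^{2N}$. Our protocols require two clicks at every station and acquire the same factor. Equations (\ref{yield}) and (\ref{exact}) thus remain exact with this factor included. Multi-pair emission and dark counts are outside the model, and the protocols assume perfect interference.

The protocols above need fast switches and storage. In a relay like that of Ref.~\cite{Goebel} the stations are fixed and act simultaneously, and we now show that $2^{-N}$ is not the limit there either. Let every station perform pairwise fusion, that is, mix $a_x$ with $b_x$ on a balanced beam splitter for each $x$. Its useful outcomes apply $(\langle x,y|\pm\langle y,x|)/\sqrt2$ and are labeled by a sign and a set $S=\{x,y\}$ of two modes \cite{YA}. Take $M_0=M_N=I/\sqrt d$ and $M_j=F/d$ otherwise, where $F/\sqrt d$ is unitary and all entries of $F$ have modulus one. Neighboring stations then measure in mutually unbiased bases, as in the qubit schemes of Refs.~\cite{Chahine,Ghormish}. For a useful record, the nonzero block of $T_h$ is $d^{-N}2^{-N/2}G$, with
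\begin{equation}
G=X_1\,F[S_1,S_2]\,X_2\cdots F[S_{N-1},S_N]\,X_N .
\label{G}
\end{equation}
Here $X_\ell=\bigl(\begin{smallmatrix}0&1\\ \pm1&0\end{smallmatrix}\bigr)$, and $F[S,S']$ is the submatrix with rows $S$ and columns $S'$.

If $F$ is a real Hadamard matrix, any two rows agree in $d/2$ places. For each $S$ there are then $d^2/4$ sets $S'$ for which $F[S,S']/\sqrt2$ is unitary. So $\binom d2(d^2/4)^{N-1}2^N$ records give a Bell pair, each with probability $d^{-2N}$, for a total of $2^{1-N}q$. For two stages and $d=4$ this is $3/8$.

An exponential gain arises for $d=3$ and $F_{xy}=\omega^{xy}$, $\omega=e^{2\pi i/3}$. Every $F[S,S']$ now has singular values $\sqrt3$ and $1$, so $|\det G|^2=3^{N-1}$. After learning the record, Alice attenuates the stronger Schmidt mode of her photon \cite{Procrustean}. The record then contributes $2\sigma_2(T_h)^2$ to the probability $P$ of a perfect Bell pair. Writing $\mathbb E$ for the uniform average over the $6^N$ choices of sets and signs, we obtain
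\begin{equation}
P=2\cdot3^{-N}\,\mathbb E\,\sigma_2(G)^2=\tfrac23\,\mathbb E\,\sigma_1(G)^{-2}.
\label{PG}
\end{equation}

To bound this average, we follow a row vector $w\in\mathbb C^2$ through the product and track the function
\begin{equation*}
f(w)=\frac1{\|w\|^2}\Bigl[1-\frac{(|w_1|^2-|w_2|^2)^2}{12\,\|w\|^4}\Bigr].
\end{equation*}
Let $\|w\|=1$ and $r=2|w_1w_2|$, so that $f(w)=(11+r^2)/12$. Given $S_\ell=\{x,y\}$, the vector $w'=wX_\ell F[S_\ell,S_{\ell+1}]$ consists of two of the three numbers $w_1\omega^{yz}\pm w_2\omega^{xz}$, $z=1,2,3$. Their squared moduli are $1+r\cos\phi$ for the omitted one and $1+r\cos(\phi\pm2\pi/3)$ for the other two. As the sign in $X_\ell$ and the set $S_{\ell+1}$ vary, $\phi$ is uniform over six angles spaced by $\pi/3$. With $\xi=\frac r2\cos\phi$ and $\zeta=\frac r2\sin\phi$ we have $\|w'\|^2=2(1-\xi)$ and $(|w'_1|^2-|w'_2|^2)^2=12\zeta^2$. Pairing $\phi$ with $\phi+\pi$ gives
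\begin{align}
2\,\mathbb E f(w')
&=\mathbb E\Bigl[\frac1{1-\xi^2}-\frac{\zeta^2(1+3\xi^2)}{4(1-\xi^2)^3}\Bigr]\nonumber\\
&\ge\mathbb E\bigl[1+\xi^2+\xi^4-\tfrac14\zeta^2(1+13\xi^2)\bigr]\nonumber\\
&=1+\frac{3r^2}{32}-\frac{r^4}{512}\ \ge\ 1+\frac{r^2}{11}.
\label{step}
\end{align}
The second line uses $(1+3t)/(1-t)^3\le1+13t$ for $0\le t\le1/4$, which holds at both ends and hence in between by convexity. The third uses $\mathbb E\xi^2=\mathbb E\zeta^2=r^2/8$, $\mathbb E\xi^4=3r^4/128$, $\mathbb E\xi^2\zeta^2=r^4/128$ and $r\le1$. Thus $\mathbb Ef(w')\ge\frac6{11}f(w)$, and by homogeneity this holds for every $w\neq0$. Iterating, and using $f(w)\le\|w\|^{-2}$, we find for every unit vector $w$
\begin{equation}
\mathbb E\,\|wG\|^{-2}\ge\tfrac{11}{12}\bigl(\tfrac6{11}\bigr)^{N-1}.
\label{iterate}
\end{equation}

Now average $w$ over the unit sphere. For fixed $G$, the number $\|wG\|^2$ is uniform on $[\sigma_2^2,\sigma_1^2]$. With $\gamma=\sigma_1^2/\sigma_2^2\le3^{N-1}$, the mean of its inverse is
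\begin{equation*}
\frac{1}{\sigma_1^2}\,\frac{\gamma\ln\gamma}{\gamma-1}
\le\frac{1+\ln\gamma}{\sigma_1^2}\le\frac{N\ln3}{\sigma_1^2}.
\end{equation*}
Equations~(\ref{PG}) and (\ref{iterate}) therefore give
\begin{equation}
P\ge\frac{121}{108\ln3}\,\frac{(6/11)^N}{N}>\frac{(6/11)^N}{N}.
\label{relay}
\end{equation}
This estimate is aimed at long chains and exceeds $2^{-N}$ for $N\ge44$. Its factor of $0.545$ per stage is close to the value $1/\sqrt3\approx0.577$, which by Eq.~(\ref{bound}) no protocol with qutrit pairs can exceed.

In conclusion, we have found the exact limit on the entanglement that a linear-optical chain can deliver with one photon pair per link. We have also found the optimal probability of a perfect Bell pair for every number of stages other than two and four. The best factor per stage is $\sqrt{(d-1)/(2d)}$. For $d\ge5$ it exceeds the $5/8$ of the ancilla-assisted swap in Ref.~\cite{Bayerbach}. It always stays below $1/\sqrt2$, so resources outside our model, such as the additional photons of Refs.~\cite{KLM,Grice,Ewert,YA}, are necessary to go further. We have not closed the gaps of less than 6\% in $P_2(d)$ for $d\ge3$ and in $P_4(d)$ for $d\ge21$. The optimal decay rate for fixed stations also remains open.

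\begin{thebibliography}{99}
\bibitem{Zukowski} M.~\.Zukowski, A.~Zeilinger, M.~A.~Horne, and A.~K.~Ekert, Phys. Rev. Lett. \textbf{71}, 4287 (1993).
\bibitem{Briegel} H.-J.~Briegel, W.~D\"ur, J.~I.~Cirac, and P.~Zoller, Phys. Rev. Lett. \textbf{81}, 5932 (1998).
\bibitem{CL} J.~Calsamiglia and N.~L\"utkenhaus, Appl. Phys. B \textbf{72}, 67 (2001).
\bibitem{Calsamiglia} J.~Calsamiglia, Phys. Rev. A \textbf{65}, 030301(R) (2002).
\bibitem{Goebel} A.~M.~Goebel, C.~Wagenknecht, Q.~Zhang, Y.-A.~Chen, K.~Chen, J.~Schmiedmayer, and J.-W.~Pan, Phys. Rev. Lett. \textbf{101}, 080403 (2008); arXiv:0808.2972.
\bibitem{Chahine} Y.~K.~Chahine, I.~R.~Nemitz, and J.~D.~Lekki, arXiv:2305.13223.
\bibitem{Ghormish} S.~Mirzaei Ghormish and R.~M.~Camacho, arXiv:2608.25211.
\bibitem{KLM} E.~Knill, R.~Laflamme, and G.~J.~Milburn, Nature \textbf{409}, 46 (2001).
\bibitem{Grice} W.~P.~Grice, Phys. Rev. A \textbf{84}, 042331 (2011).
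\bibitem{Ewert} F.~Ewert and P.~van Loock, Phys. Rev. Lett. \textbf{113}, 140403 (2014).
\bibitem{Laha} P.~Laha and P.~van Loock, arXiv:2606.29432.
\bibitem{Bayerbach} M.~J.~Bayerbach, S.~E.~D'Aurelio, and S.~Barz, arXiv:2611.05497.
\bibitem{Olivo} A.~Olivo and F.~Grosshans, arXiv:1806.01243.
\bibitem{Schmidt} F.~Schmidt and P.~van Loock, arXiv:2410.20261.
\bibitem{YA} T.~Yamazaki and K.~Azuma, arXiv:2407.10893.
\bibitem{Wootters} W.~K.~Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{absorption} J.~Calsamiglia, S.~M.~Barnett, N.~L\"utkenhaus, and K.-A.~Suominen, Phys. Rev. A \textbf{64}, 043814 (2001).
\bibitem{bleeding} S.~Bartolucci \emph{et al.}, arXiv:2106.13825.
\bibitem{Reck} M.~Reck, A.~Zeilinger, H.~J.~Bernstein, and P.~Bertani, Phys. Rev. Lett. \textbf{73}, 58 (1994).
\bibitem{Vidal} G.~Vidal, J. Mod. Opt. \textbf{47}, 355 (2000).
\bibitem{Gour} G.~Gour and B.~C.~Sanders, Phys. Rev. Lett. \textbf{93}, 260501 (2004); G.~Gour, Phys. Rev. A \textbf{71}, 012318 (2005).
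\bibitem{VV} F.~Verstraete and H.~Verschelde, Phys. Rev. A \textbf{66}, 022307 (2002).
\bibitem{Procrustean} C.~H.~Bennett, H.~J.~Bernstein, S.~Popescu, and B.~Schumacher, Phys. Rev. A \textbf{53}, 2046 (1996).
\end{thebibliography}

\end{document}
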